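\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper]{geometry}

\newcommand{\re}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\au}[1]{|A^{1/2}#1|}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\prf}{{\sc Proof.}$\;$}
\newcommand{\qed}{{\penalty 10000\mbox{$\quad\Box$}}}
\newcommand{\step}[1]{\subparagraph{\textmd{\emph{#1}}}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}

\title{Degenerate Kirchhoff equations with weak dissipation:
generic global existence without smallness assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Kirchhoff equation
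$\ep u''+(1+t)^{-p}u'+\au{u}^{2\gamma}Au=0$ with Sobolev data. The
known global existence theorems require $p\leq 1$, and $\ep$ small in
terms of the data. We show that for \emph{generic} data both
requirements can be dropped.

If $p<1$ and $E$ is any positive number, there is an \emph{open and
dense} set of data whose solutions are global for all $\ep\leq E$ and
decay at the parabolic rate. If $p=1$ and $A$ is coercive the same is
true when $E<\gamma/(\gamma+2)$, and this threshold is sharp. Moreover,
a residual set of data gives global solutions for all values of the
parameters at once, including $p>1$ and the case without dissipation.

\medskip\noindent{\bf Mathematics Subject Classification 2020:}
35L90, 35L80, 35B40, 35B25.

\medskip\noindent{\bf Key words:} degenerate Kirchhoff equation, weak
dissipation, large data, generic global existence, slow and fast
solutions.
\end{abstract}

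\section{Introduction}

Throughout the paper $H$ is a real Hilbert space, with norm $|\cdot|$
and scalar product $\langle\cdot,\cdot\rangle$, and $A$ is an unbounded
nonnegative self-adjoint operator in $H$. The operator is
\emph{coercive} if $\langle Av,v\rangle\geq\nu|v|^{2}$ on $D(A)$ for
some $\nu>0$. Given $\ep>0$, $p\geq 0$ and $\gamma>0$, we study the
problem
\begin{equation}
\ep u''(t)+\frac{1}{(1+t)^{p}}u'(t)+\au{u(t)}^{2\gamma}Au(t)=0,
\label{eq}
\end{equation}
\begin{equation}
(u(0),u'(0))=(u_{0},u_{1})\in X:=D(A)\times D(A^{1/2}).
\label{data}
\end{equation}
This is the model degenerate case of
\begin{equation}
\ep u''(t)+\frac{1}{(1+t)^{p}}u'(t)+m(\au{u(t)}^{2})Au(t)=0,
\label{eq-gen}
\end{equation}
the abstract form of Kirchhoff's equation for a damped string or
membrane. Equation (\ref{eq-gen}) is nondegenerate when $m$ is strictly
positive. For $\ep=0$ it becomes parabolic.

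The central question of the subject is whether solutions with Sobolev
data are global when nothing is small. Three lines of research are
relevant here.

\step{Small values of $\ep$}

For constant dissipation ($p=0$), global existence goes back to
\textsc{de Brito}~\cite{debrito} and \textsc{Yamada}~\cite{yamada} in
the nondegenerate case. In the degenerate case with $A^{1/2}u_{0}\neq 0$
it is due to \textsc{Nishihara} and \textsc{Yamada}~\cite{ny}; see also
\cite{gg-diss}. After a first result by \textsc{Ono}~\cite{ono},
\textsc{Ghisi} and \textsc{Gobbino}~\cite{gg-wd} solved (\ref{eq}),
(\ref{data}) globally for all $p\in[0,1]$ when $A$ is coercive, and for
a smaller range of $p$ when it is not. They also showed that solutions
decay at the parabolic rates, and that they cannot decay when $p>1$.
\textsc{Ghisi}~\cite{ghisi} then reached $p=1$ for noncoercive operators
and $\gamma\geq 1$.

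In all these results $\ep$ lies below a threshold that depends on the
data. Global existence for larger $\ep$, and global existence for
$p>1$, are left open in \cite{gg-wd}. The survey \cite{gg-survey}
regards the first problem as comparable in difficulty to the
nondissipative one.

\step{Special classes of data}

Without dissipation, global solutions are known for analytic data
\cite{bernstein,das}, quasi-analytic data \cite{nishihara}, data with
spectral gaps \cite{manfrin,gg-gap}, and small localized data in the
presence of dispersion \cite{gh}. These classes have no interior points
in $X$.

For nondegenerate nondissipative equations the life span is lower
semicontinuous \cite{gg-ag}. Together with the density of analytic data
this yields a residual set of global data, a fact that can also be
extracted from \cite{manfrin}. The argument produces no open set of
global data and no asymptotic information, and it needs strict
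hyperbolicity. In the opposite direction, the recent preprint
\cite{gg-blowup} constructs a Kirchhoff equation with a smooth forcing
term whose solution blows up in finite time. So it is not safe to expect
global existence for all data.

\step{Slow and fast solutions}

For damped ordinary and semilinear equations with a degenerate
equilibrium, decaying solutions split into slow and fast ones
\cite{haraux,ggh}. The dominance of slow solutions under time-dependent
damping is studied in \cite{lx}. For the system
$x''+(\alpha/t)x'+\nabla\Phi(x)=0$, with $\Phi$ growing like $|x|^{q}$,
the decay rate changes at $\alpha=(q+2)/(q-2)$; see \cite{adr}. In those
settings regularity is not at stake, whereas for (\ref{eq}) it is the
main issue.

\step{Generic Sobolev data}

In this paper we answer both questions of \cite{gg-wd} for generic data.

Theorem~\ref{thm:main} states that, when $p<1$, the smallness of $\ep$
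is unnecessary outside a closed nowhere dense set. Given any $E>0$,
there is an open and dense subset of $X$ on which the solution is global
for every $\ep\in(0,E]$ and decays at the parabolic rate. The operator
and the exponent $\gamma>0$ are arbitrary. The exceptional set has
infinite codimension, in the sense that every finite-dimensional family
of data can be moved off it by an arbitrarily small perturbation.

When $p=1$ and $A$ is coercive, the same statement holds for $E$ less
than
\begin{equation}
\ep_{*}:=\frac{\gamma}{\gamma+2},
\label{ep*}
\end{equation}
and by Theorem~\ref{thm:sharp} it fails for $E>\ep_{*}$. Thus the
transition from parabolic to hyperbolic behavior takes place at the
point $(p,\ep)=(1,\ep_{*})$. Theorem~\ref{thm:residual} gives one
residual set of data for which solutions are global for all $\ep$,
$\gamma$ and $p$, with or without dissipation. Theorem~\ref{thm:ndg}
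treats the simpler nondegenerate equation.

The proofs start from solutions with bounded spectral support, which are
global and whose data are dense. In the nondegenerate case one waits
until such a solution is small and then applies a small data argument.
For (\ref{eq}) this fails, because the coefficient of $Au$ vanishes at
the origin. A solution may pass through zero, where strict hyperbolicity
is lost, or it may approach zero too fast for the dissipation to control
the high frequencies of a perturbation.

We overcome this with two tools. The first is an exact differential
identity (Section~\ref{sec:trap}). It gives a one-sided bound on the
logarithmic derivative of $\au{u}$, and hence an explicit trapping
region. The second is a transversality argument
(Section~\ref{sec:trans}). A few tiny additional modes remove both the
zeros and the fast solutions, simultaneously for a whole family of
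parameters.

We do not decide whether \emph{all} data give global solutions. Our
genericity is topological, and we claim nothing about almost every datum
for a Gaussian measure. For $p=1$ and noncoercive operators we reach
only $\ep<\ep_{*}/4$ in Theorem~\ref{thm:main}.

\section{Statements}

We endow $X$ with the graph norm. Solutions on an interval $I$ are
always meant in the class
\begin{equation}
u\in C^{2}(I;H)\cap C^{1}(I;D(A^{1/2}))\cap C^{0}(I;D(A)).
\label{class}
\end{equation}
A solution is \emph{regular} in $I$ if $A^{1/2}u(t)\neq 0$ for every
$t\in I$. A solution of (\ref{eq}) is \emph{parabolic} if it is regular
in $[0,+\infty)$ and there are positive constants $C_{1}$, $C_{2}$ such
that, for every $t\geq 0$,
\begin{equation}
\frac{C_{1}}{(1+t)^{(p+1)/\gamma}}\leq\au{u(t)}^{2}\leq
\frac{C_{2}}{(1+t)^{(p+1)/(\gamma+1)}},
\label{decay1}
\end{equation}
\begin{equation}
\au{u(t)}^{2\gamma-2}|Au(t)|^{2}\leq\frac{C_{2}}{(1+t)^{p+1}}.
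\label{decay2}
\end{equation}
The constants may depend on the solution and on $\ep$. These are the
rates of the limit problem. For small $\ep$ and $\gamma\geq 1$ they were
obtained in \cite{gg-wd,ghisi}.

Our main result is the following.

\begin{thm}\label{thm:main}
Let $\gamma>0$, $p\in[0,1]$ and $E>0$. Assume one of the following
conditions:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $p<1$;
\item $p=1$, $A$ is coercive, and $E<\ep_{*}$;
\item $p=1$ and $E<\ep_{*}/4$.
\end{enumerate}
Then there is an open and dense set $\cG\subseteq X$ such that, for
every $(u_{0},u_{1})\in\cG$ and every $\ep\in(0,E]$, problem (\ref{eq}),
(\ref{data}) has a unique global solution, and this solution is
parabolic.

Moreover, if $K$ is a compact subset of some $\re^{d}$, every continuous
map $K\to X$ is a uniform limit of continuous maps $K\to\cG$.
\end{thm}

The next result shows that the threshold in (ii) cannot be raised.

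\begin{thm}\label{thm:sharp}
Let $A$ be coercive, and let $\gamma>0$, $p=1$, $\ep>\ep_{*}$. Assume
that
\begin{equation}
\Bigl|u_{1}+\frac{u_{0}}{\gamma}\Bigr|^{2}+
\frac{\au{u_{0}}^{2\gamma+2}}{\ep(\gamma+1)}>
\frac{1}{\gamma}\Bigl(\frac{1}{\ep}-1-\frac{1}{\gamma}\Bigr)|u_{0}|^{2}.
\label{hp:sharp}
\end{equation}
If $u$ is a global solution of (\ref{eq}), (\ref{data}), then $u$ is not
parabolic, and the limit
\[
\lim_{t\to+\infty}(1+t)^{\frac{2(\gamma+1)}{(\gamma+2)\ep}}
\Bigl(\ep|u'(t)|^{2}+\frac{\au{u(t)}^{2\gamma+2}}{\gamma+1}\Bigr)
\]
exists, is finite, and is positive.
\end{thm}

Condition (\ref{hp:sharp}) is open, and it holds for all large multiples
of any nonzero datum. Global solutions are still plentiful in this
range, and also for $p>1$.

\begin{thm}\label{thm:residual}
There is a dense $G_{\delta}$ set $\mathcal{R}\subseteq X$ such that,
for every $(u_{0},u_{1})\in\mathcal{R}$ and all $\ep>0$, $\gamma>0$,
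$p\geq 0$, $\delta\geq 0$, the equation
\begin{equation}
\ep u''+\frac{\delta}{(1+t)^{p}}u'+\au{u}^{2\gamma}Au=0
\label{eq-delta}
\end{equation}
has a unique global solution with data (\ref{data}). This solution is
regular.
\end{thm}

For completeness we record the nondegenerate counterpart of
Theorem~\ref{thm:main}. It covers the classical string
$m(\sigma)=1+\sigma$ with arbitrary constant dissipation.

\begin{thm}\label{thm:ndg}
Let $m$ be of class $C^{1}$ in $[0,+\infty)$ with $\inf m>0$. Let
$p\in[0,1)$ and $\ep>0$. Then problem (\ref{eq-gen}), (\ref{data}) has a
global solution for an open and dense set of data in $X$.
\end{thm}

\begin{rmk}\label{rmk:coercive}
\begin{em}
If $A$ is coercive, then $\nu\au{u}^{2}\leq|Au|^{2}$. Hence
(\ref{decay1}) and (\ref{decay2}) imply that both $\au{u(t)}^{2}$ and
$|Au(t)|^{2}$ lie between two positive multiples of
$(1+t)^{-(p+1)/\gamma}$.
\end{em}
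\end{rmk}

\begin{rmk}
\begin{em}
Let $p<1$. Intersecting the sets $\cG$ for $E=1,2,\ldots$ we obtain a
residual set of data whose solutions are parabolic for every $\ep>0$.
\end{em}
\end{rmk}

\section{Proofs}

After some preliminaries in~\ref{sec:prelim}, we construct the trapping
region in~\ref{sec:trap}. In~\ref{sec:slow} we define slow solutions and
prove that they are stable in $X$. In~\ref{sec:fast} we describe fast
solutions, and in~\ref{sec:trans} we perturb them away. The four
theorems are proved in~\ref{sec:main}, \ref{sec:sharp}
and~\ref{sec:last}.

\subsection{Preliminaries}\label{sec:prelim}

We set
\[
b(t):=\frac{\delta}{\ep(1+t)^{p}},\qquad L:=\frac{A}{\ep},\qquad
y:=A^{1/2}u,\qquad r:=|y|,
\]
so that (\ref{eq-delta}) reads $u''+bu'+r^{2\gamma}Lu=0$. We have
$\delta=1$ everywhere, except in Lemma~\ref{lemma:cont},
Proposition~\ref{prop:trans}(1) and Theorem~\ref{thm:residual}. The
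component of $u$ in $\ker A$ solves $u''+bu'=0$ and enters neither $r$
nor (\ref{decay1}), (\ref{decay2}). So we may assume that $A$ is
injective.

We use the standard local theory (see \cite{ag,gg-diss} and
\cite[Section~3.3]{gg-wd}). If $A^{1/2}u_{0}\neq 0$, there is a unique
maximal regular solution on some interval $[0,T)$, and any solution with
the same data coincides with it there. If $T<+\infty$, then as $t\to T$
either $\liminf r=0$ or $\limsup(|y'|+|Au|)=+\infty$.

\step{Energies}

As usual, the identities below are justified by spectral truncation.
The Hamiltonian
\[
\cH:=|u'|^{2}+\Psi,\qquad\Psi:=\frac{r^{2\gamma+2}}{\ep(\gamma+1)},
\]
satisfies $\cH'=-2b|u'|^{2}$. If $\Pi$ is a spectral projection of $A$
and $u$ is regular, then
\begin{equation}
F_{\Pi}:=\frac{|\Pi y'|^{2}}{r^{2\gamma}}+|L^{1/2}\Pi y|^{2}
\quad\mbox{satisfies}\quad
F_{\Pi}'=-2\Bigl(b+\gamma\frac{r'}{r}\Bigr)
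\frac{|\Pi y'|^{2}}{r^{2\gamma}}.
\label{F}
\end{equation}

Now let $p\leq 1$ and $\delta=1$, and let $t$ be such that
$(1+t)b(t)\geq 4$. This inequality persists at later times. As in
\cite{ac} we introduce
\[
\alpha(t):=\int_{t}^{+\infty}\exp\Bigl(-\int_{t}^{\tau}b\Bigr)\,d\tau,
\qquad\mbox{so that}\qquad\alpha'=b\alpha-1.
\]
Since $0\leq(1/b)'\leq 1/4$, an integration by parts gives
$1\leq\alpha b\leq 4/3$, hence $0\leq\alpha'\leq 1/3$. The same argument
shows that $\alpha'\to 0$ if $p<1$. From
$(u+\alpha u')'=-\alpha r^{2\gamma}Lu$ we find that
\[
\cN:=|u+\alpha u'|^{2}+\alpha^{2}\left(|u'|^{2}+2\Psi\right)
\]
satisfies
\begin{equation}
\cN'=-2\alpha|u'|^{2}-2\alpha(\gamma+1-2\alpha')\Psi
\leq-\frac{2}{3}\alpha\cH,
\qquad
\frac{|u|^{2}}{2}\leq\cN\leq 2|u|^{2}+3\alpha^{2}\cH.
\label{N}
\end{equation}

\step{Band-limited solutions}

Let $H_{n}$ be the spectral subspace of $A$ for the interval $[1/n,n]$,
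and let $X_{n}:=H_{n}\times H_{n}$. The union of the spaces $X_{n}$ is
dense in $X$. For data in $X_{n}$, equation (\ref{eq-delta}) is an
ordinary differential equation in $H_{n}$. Its right-hand side is
locally Lipschitz continuous in the unknown and in the parameters. Since
$\cH$ is nonincreasing, these \emph{band-limited} solutions are global.
They need not be regular.

\begin{lemma}\label{lemma:cont}
Let $u$ be a band-limited solution which is regular in $[0,T]$. If the
parameters $(\ep,\delta,p,\gamma)$ and the data in $X$ are close enough
to those of $u$, the corresponding solution $\tilde u$ exists and is
regular in $[0,T]$. As parameters and data converge to those of $u$, the
pair $(\tilde u,\tilde u')$ converges to $(u,u')$ in $X$, uniformly in
$[0,T]$.
\end{lemma}

\prf Let $u$ take values in $H_{n}$, and let $\Pi$ be the spectral
projection for $[0,n]$. Let $e(t)$ be the distance in $X$ between the
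two pairs. Fix $\rho>0$ so small that $e\leq\rho$ implies
$\tilde r\geq\frac12\min_{[0,T]}r$.

As long as $e\leq\rho$, the quotient $\tilde r'/\tilde r$ is bounded.
Hence (\ref{F}) gives $F_{I-\Pi}'\leq CF_{I-\Pi}$ for $\tilde u$, and
$F_{I-\Pi}$ is equivalent to the squared norm of
$(I-\Pi)(\tilde u,\tilde u')$. Furthermore
$|(\Pi\tilde u-u)''|\leq C(e+\eta)$, where $\eta$ is the distance
between the parameters. By Gronwall's lemma $e(t)\leq C(e(0)+\eta)$. If
$e(0)+\eta$ is small, then $e$ stays below $\rho$, and this excludes
breakdown in $[0,T]$.
\qed

\subsection{A trapping region}\label{sec:trap}

For a regular solution we define
\[
x:=-\frac{r'}{r},\qquad
k:=\frac{|y'|^{2}}{r^{2}}-x^{2}\geq 0,\qquad
z:=k+r^{2\gamma-2}|L^{1/2}y|^{2}.
\]
Differentiating $x=-\langle Au,u'\rangle/r^{2}$ we obtain
\begin{equation}
x'=x^{2}-bx+z-2k.
\label{x'}
\end{equation}
Since $z+x^{2}=r^{2\gamma-2}F_{I}$, formula (\ref{F}) gives
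\[
(z+x^{2})'=(2-2\gamma)x(z+x^{2})-2(b-\gamma x)(k+x^{2}),
\]
and therefore
\begin{equation}
z'=-2\gamma xz-2\left(b-(\gamma+2)x\right)k.
\label{z'}
\end{equation}
Up to a constant factor, $r^{-2\gamma}z$ is the energy $P_{\ep}$ of
\cite{gg-wd}, and (\ref{z'}) is the formula for its derivative.

The system (\ref{x'}), (\ref{z'}) is not closed, because of $k$. The key
point is that $k$ cancels from the derivative of
\[
\omega:=z-bx+\frac{\gamma+2}{2}x^{2}.
\]
Indeed (\ref{x'}) becomes
\begin{equation}
x'=\omega-\frac{\gamma}{2}x^{2}-2k,
\label{x''}
\end{equation}
and $\omega'=z'-b'x-(b-(\gamma+2)x)x'$. Substituting (\ref{z'}) and
(\ref{x''}) we find
\begin{equation}
\omega'=-\left(b+(\gamma-2)x\right)\omega-b'x-\frac{3\gamma}{2}bx^{2}
+\frac{\gamma(\gamma+2)}{2}x^{3}.
\label{om'}
\end{equation}

We say that a solution is \emph{trapped} at time $t_{0}$ if $r(t_{0})>0$
and there is a number $M$ such that
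\begin{equation}
\frac{4}{\gamma}<M<\frac{(1+t_{0})b(t_{0})}{\gamma+2},\qquad
x(t_{0})<\frac{M}{1+t_{0}},\qquad
\omega(t_{0})<\frac{\gamma M^{2}}{4(1+t_{0})^{2}}.
\label{trapped}
\end{equation}
This is an open condition on $\ep$ and on $(u(t_{0}),u'(t_{0}))\in X$.

\begin{prop}\label{prop:trap}
Let $p\in[0,1]$. A solution of (\ref{eq}) which is trapped at time
$t_{0}$ extends to a regular solution in $[t_{0},+\infty)$, and it
satisfies (\ref{decay1}) and (\ref{decay2}) there.
\end{prop}

\prf Set $\xi(t):=M/(1+t)$. Since $(1+t)b$ is nondecreasing and
$M>4/\gamma$, for $t\geq t_{0}$ we have
\begin{equation}
(\gamma+2)\xi\leq b,\qquad
|b'|\leq\frac{\gamma}{4}b\xi,\qquad
\xi'>-\frac{\gamma}{4}\xi^{2}.
\label{xi}
\end{equation}

\step{Invariance}

We claim that $x<\xi$ and $\omega<\gamma\xi^{2}/4$ as long as the regular
solution exists. Otherwise, consider the first time at which one of
these inequalities becomes an equality.

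If $x=\xi$, then (\ref{x''}) gives $x'\leq-\gamma\xi^{2}/4<\xi'$, which
is impossible.

If $\omega=\gamma\xi^{2}/4$, we use (\ref{xi}) and $x\leq\xi$ to estimate
\[
(2-\gamma)x\omega\leq\frac{\gamma}{4}b\xi|x|,\qquad
-b'x\leq\frac{\gamma}{4}b\xi|x|,\qquad
\frac{\gamma(\gamma+2)}{2}x^{3}\leq\frac{\gamma}{2}bx^{2}.
\]
Then (\ref{om'}) yields
\[
\omega'\leq\gamma b\Bigl(-\frac{\xi^{2}}{4}+\frac{\xi|x|}{2}-x^{2}\Bigr)
\leq-\frac{3}{16}\gamma b\xi^{2}.
\]
On the other hand
$(\gamma\xi^{2}/4)'\geq-\gamma^{2}\xi^{3}/8\geq-\gamma b\xi^{2}/8$. This
is again impossible, and the claim follows.

\step{Global existence and upper bounds}

By the claim,
\begin{equation}
\frac{|y'|^{2}}{r^{2}}+r^{2\gamma-2}|L^{1/2}y|^{2}=z+x^{2}
\leq\omega+bx\leq 2b\xi.
\label{S}
\end{equation}
From $x<\xi$ we get $r(t)\geq r(t_{0})[(1+t_{0})/(1+t)]^{M}$, while $r$
is bounded above because $\cH$ is nonincreasing. Together with
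(\ref{S}), this rules out breakdown in finite time.

Estimate (\ref{decay2}) is contained in (\ref{S}). Since
$(1+t_{0})b(t_{0})>4$, we can use (\ref{N}), which shows that $|u|$ is
bounded. As $r^{2}\leq|u||Au|$, we have
$r^{2\gamma+2}\leq|u|^{2}r^{2\gamma-2}|Au|^{2}$. This gives the upper
bound in (\ref{decay1}).

\step{Lower bound}

By (\ref{z'}) and $(\gamma+2)x\leq b$, the function $r^{-2\gamma}z$ is
nonincreasing. Let $P$ be its value at $t_{0}$. We have to bound
\[
f:=r^{-\gamma}(1+t)^{-(p+1)/2}.
\]
Set $g:=(1+t)xf$, so that $g\leq Mf$ and
\begin{equation}
(1+t)f'=\gamma g-\frac{p+1}{2}f.
\label{f'}
\end{equation}
From (\ref{x'}) we deduce that
\[
g'\leq\Bigl(\frac{1-p}{2(1+t)}+(\gamma+1)x-b\Bigr)g+\frac{\ep Pb}{f}.
\]
For large $t$ we have $(1-p)/(1+t)\leq b/(\gamma+2)$. Hence, at all
large times at which $g>0$,
\[
g'\leq b\Bigl(-\frac{g}{2(\gamma+2)}+\frac{\ep PM}{g}\Bigr).
\]
So $g$ is bounded above, and by (\ref{f'}) so is $f$.
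\qed

\subsection{Slow solutions}\label{sec:slow}

\step{Self-similar variables}

When $p=1$ we use the Emden--Fowler change of variables
\[
s:=\log(1+t),\qquad U:=(1+t)^{1/\gamma}u,\qquad R:=\au{U}.
\]
With dots denoting derivatives in $s$, equation (\ref{eq}) becomes
\begin{equation}
\ddot U+\beta\dot U-\kappa U+R^{2\gamma}LU=0,\qquad
\beta:=\frac{1}{\ep}-\frac{1}{\ep_{*}},\qquad
\kappa:=\frac{1}{\gamma}\Bigl(\frac{1}{\ep}-1-\frac{1}{\gamma}\Bigr).
\label{eq:U}
\end{equation}
If $\ep<\ep_{*}$, then $\beta$ and $\kappa$ are positive. We set
\[
\cK:=|\dot U|^{2}+\frac{R^{2\gamma+2}}{\ep(\gamma+1)},\qquad
\cE:=\cK-\kappa|U|^{2},
\]
\[
J:=\langle U,\dot U\rangle+\frac{\beta}{2}|U|^{2},\qquad
\cF:=\cE+\frac{2\beta}{\gamma+2}J.
\]
A direct computation gives
$\dot J=(\gamma+2)|\dot U|^{2}-\cE-\gamma\cK$ and
\begin{equation}
\dot\cE=-2\beta|\dot U|^{2},\qquad
\dot\cF=-\frac{2\beta}{\gamma+2}(\cE+\gamma\cK).
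\label{EF}
\end{equation}

\step{Definition and stability}

A band-limited solution of (\ref{eq}) is called \emph{slow} in the
following two cases:
\begin{itemize}
\item $p<1$, and the solution is trapped at some time;
\item $p=1$, $\ep<\ep_{*}$, and $\cE<0$ at some time.
\end{itemize}
In the same range of parameters, a band-limited solution which is not
slow is called \emph{fast}. In both cases slowness is an open condition
on $\ep$ and on the state at a finite time. It implies that $r>0$ from
that time on, by Proposition~\ref{prop:trap} or by (\ref{EF}).

\begin{prop}\label{prop:stab}
Assume one of the conditions (i), (ii), (iii) of
Theorem~\ref{thm:main}, and let $\ep\in(0,E]$. Let $u$ be a slow
band-limited solution which is regular in $[0,+\infty)$. Then the
solution of (\ref{eq}), (\ref{data}) is parabolic for all pairs in a
neighborhood of $(\ep,(u(0),u'(0)))$ in $(0,+\infty)\times X$.
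\end{prop}

\prf Case (i) follows at once from Lemma~\ref{lemma:cont} and
Proposition~\ref{prop:trap}.

Let $p=1$, and let $\cE(s_{0})<0$. For $s\geq s_{0}$ we have
\begin{equation}
-\cE(s_{0})\leq\kappa|U|^{2},\qquad\cK\leq\kappa|U|^{2}.
\label{neg}
\end{equation}
These inequalities hold for every solution with $\cE(s_{0})<0$. Suppose
in addition that $|U|\leq CR$, which is true if the solution is
band-limited or $A$ is coercive. Then (\ref{neg}) and (\ref{EF}) give
positive constants $c$ and $C$ such that
\begin{equation}
c\leq R\leq C,\qquad|U|+|\dot U|\leq C,\qquad
\int_{s_{0}}^{s}|\dot U|^{2}\leq C.
\label{bounds}
\end{equation}

\step{Case (iii)}

It is enough to show that $u$ is trapped at some time. Since $u$ is
band-limited, $\ddot U$ is bounded, so (\ref{bounds}) implies that
$\dot U\to 0$. Therefore
\[
\bar x:=(1+t)x=\frac{1}{\gamma}-\frac{\dot R}{R}\to\frac{1}{\gamma},
\qquad
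(1+t)^{2}k=\frac{\au{\dot U}^{2}-\dot R^{2}}{R^{2}}\to 0.
\]
Along some sequence $s_{j}\to+\infty$ we have $\dot{\bar x}\to 0$. Since
$(1+t)^{2}x'=\dot{\bar x}-\bar x$, formula (\ref{x''}) shows that
$(1+t)^{2}\omega\to-1/(2\gamma)$ along this sequence. Finally
$(1+t)b=1/\ep>4(\gamma+2)/\gamma$, so (\ref{trapped}) holds at $s_{j}$
for large $j$.

\step{Case (ii)}

Let $u$ take values in $H_{n}$. Consider a solution with nearby $\ep$
and nearby data, for which we keep the same notation. By
Lemma~\ref{lemma:cont} it exists up to $s_{0}$, and $\cE(s_{0})$ is less
than a fixed negative number. Since $A$ is coercive, (\ref{bounds})
holds as long as the solution exists, with constants that are uniform in
a neighborhood.

Choose $N\geq n$ such that $R^{2\gamma}N/\ep\geq 2\kappa$ for all these
solutions. Let $\Pi$ be the spectral projection for $[0,N]$, and let
$Y:=(I-\Pi)A^{1/2}U$. Then
\[
\ddot Y+\beta\dot Y+BY=0,\qquad B:=R^{2\gamma}L-\kappa,
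\]
and $\frac12R^{2\gamma}L\leq B\leq R^{2\gamma}L$ on the range of
$I-\Pi$. The energy
\[
G:=|\dot Y|^{2}+\langle BY,Y\rangle+\beta\langle Y,\dot Y\rangle
+\frac{\beta^{2}}{2}|Y|^{2}
\]
is equivalent to $|\dot Y|^{2}+\au{Y}^{2}$, and it satisfies
\[
\dot G=-\beta\left(|\dot Y|^{2}+\langle BY,Y\rangle\right)
+2\gamma R^{2\gamma-1}\dot R\,|L^{1/2}Y|^{2}.
\]
As long as $G\leq 1$ we have $|AU|^{2}\leq NR^{2}+\au{Y}^{2}\leq C$.
Hence $|\dot R|\leq|AU||\dot U|/R\leq C|\dot U|$, and therefore
\[
\dot G\leq(-c+C|\dot U|)G\leq C'|\dot U|^{2}G.
\]
By (\ref{bounds}) this gives $G(s)\leq CG(s_{0})$.

The reference solution has $Y=0$. By Lemma~\ref{lemma:cont} we can thus
shrink the neighborhood so that $CG(s_{0})<1$, and then $G<1$ for as
long as the solution exists. Consequently $|AU|$ and $\au{\dot U}$ are
bounded, while $c\leq R\leq C$. The solution is therefore global and
regular, and it satisfies (\ref{decay1}) and (\ref{decay2}).
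\qed

\subsection{Fast solutions}\label{sec:fast}

Here either $p<1$, or $p=1$ and $\ep<\ep_{*}$. We use the time
$s:=\int_{0}^{t}(1+\tau)^{-p}d\tau$, which agrees with the previous one
when $p=1$. Equation (\ref{eq}) becomes
\begin{equation}
\ddot u+a(s)\dot u+\mu(s)Lu=0,\qquad
a:=\frac{1}{\ep}-p(1+t)^{p-1},\qquad
\mu:=(1+t)^{2p}r^{2\gamma}.
\label{eq:s}
\end{equation}
The function $a$ is nondecreasing and has a finite limit $a_{\infty}>0$.

\begin{lemma}\label{lemma:lin}
Let $\phi$ solve $\ddot\phi+a\dot\phi+Q(s)\phi=0$ in a Hilbert space,
where $Q(s)$ is a bounded operator depending continuously on $s$. Assume
that $\|Q(s)\|\to 0$ and that
\begin{equation}
|a(s)-a_{\infty}|\leq\frac{a_{\infty}}{12},\qquad
\|Q(s)\|\leq\frac{a_{\infty}^{2}}{12}\qquad\forall s\geq s_{1}.
\label{hp:lin}
\end{equation}
Set $v:=\dot\phi/a_{\infty}$ and $w:=\phi+v$. Then one of the following
holds.
\begin{enumerate}
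\renewcommand{\labelenumi}{(\alph{enumi})}
\item We have $|w|\leq|v|$ in $[s_{1},+\infty)$. In this case we call
$\phi$ \emph{recessive}, and
\[
|v(s)|\leq|v(s_{1})|\,e^{-3a_{\infty}(s-s_{1})/4}\qquad\forall s\geq s_{1}.
\]
\item We have $\phi\neq 0$ for large $s$, and $|\dot\phi|/|\phi|\to 0$.
In particular $|\phi|$ does not decay exponentially.
\end{enumerate}
\end{lemma}

\prf We have $\dot w=g$ and $\dot v=-a_{\infty}v+g$, where
$g:=(a_{\infty}-a)v-Q\phi/a_{\infty}$. Moreover
$|g|\leq\eta(s)\max\{|v|,|w|\}$ for a function $\eta\leq a_{\infty}/4$
which tends to zero. This gives the estimate in (a).

Suppose instead that $|v|<|w|$ at some time. As long as $|v|\leq|w|$, the
function $w$ does not vanish, and $\varrho:=|v|^{2}/|w|^{2}$ satisfies
$\dot\varrho\leq-2a_{\infty}\varrho+4\eta$. Hence $\varrho$ stays below
$1$ and tends to $0$, which gives (b).
\qed

\begin{lemma}\label{lemma:fast}
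Let $\mathcal{C}$ be a compact subset of $(0,+\infty)\times X_{N}$, with
$\ep<\ep_{*}$ on $\mathcal{C}$ if $p=1$. There exists $s_{1}$ such that
every fast solution $u$ with $(\ep,(u_{0},u_{1}))\in\mathcal{C}$ has the
following properties.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item We have $\mu(s)\to 0$ and $N\mu(s)\leq 1$ for $s\geq s_{1}$.
Moreover (\ref{hp:lin}) holds with $Q=N\mu/\ep$.
\item For every spectral projection $\Pi$, the function $\Pi u$ is
recessive.
\end{enumerate}
\end{lemma}

\prf For (1) it is enough to show that $\mu\to 0$ uniformly over the fast
solutions coming from $\mathcal{C}$. For (2) it is enough to exclude
alternative (b) for $u$ itself. Indeed $u$ then decays exponentially, so
(b) is impossible for $\Pi u$ as well. All constants below are uniform
on $\mathcal{C}$.

\step{Case $p<1$}

In $H_{N}$ we have $\cH\geq c|u|^{2\gamma+2}$, and for large $t$ the
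function $\alpha$ is comparable to $(1+t)^{p}$. So (\ref{N}) gives, for
large $t$,
\[
\cN'\leq-c\min\left\{(1+t)^{p}\cN^{\gamma+1},\,(1+t)^{-p}\cN\right\}.
\]
If $\Lambda$ and $t$ are large, then $\Lambda(1+t)^{-(p+1)/\gamma}$ is a
supersolution. Hence $r^{2\gamma}\leq C(1+t)^{-(p+1)}$, and
$\mu\leq C(1+t)^{p-1}\to 0$.

If (b) held for $u$, we would have
\[
\frac{z+x^{2}}{b^{2}}\leq\ep^{2}\frac{|\dot y|^{2}}{r^{2}}+\ep N\mu\to 0,
\]
so that $x=o(b)$ and $\omega=o(b^{2})$. Then (\ref{trapped}) would hold
for large $t_{0}$ with $M=(1+t_{0})b(t_{0})/(2\gamma+4)$, and $u$ would
be slow.

\step{Case $p=1$}

A fast solution has $\cE\geq 0$ at all times, that is,
$\kappa|U|^{2}\leq\cK$. Therefore $\cF\leq C\cK$, and (\ref{EF}) gives
$\dot\cF\leq-c\cF$. Using $\cE\geq 0$ again we obtain
\[
\frac{d}{ds}|U|^{2}+\beta|U|^{2}=2J\leq\frac{\gamma+2}{\beta}\cF
\leq Ce^{-cs}.
\]
Thus $|U|\to 0$ uniformly, and so does $\mu=R^{2\gamma}$. Since
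$|u|=e^{-s/\gamma}|U|$, alternative (b) is impossible.
\qed

\subsection{Removing zeros and fast solutions}\label{sec:trans}

Let $K\subseteq\re^{d}$ be compact. Suppose that the parameters
$(\ep,\delta,p,\gamma)$ and the data $\Phi_{\theta}\in X_{n}$ are
Lipschitz continuous functions of $\theta\in K$. We denote by
$u_{\theta}$ the corresponding solutions of (\ref{eq-delta}).

\begin{prop}\label{prop:trans}
The following statements hold.
\begin{enumerate}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\item For every $T\geq 0$ there exist $N\geq n$ and $V\in X_{N}$ such
that, for all sufficiently small $\eta>0$ and all $\theta\in K$, the
solution with data $\Phi_{\theta}+\eta V$ is regular in $[0,T]$.
\item Assume that $\delta=1$ and that $p$ and $\gamma$ are constant.
Assume also that either $p<1$, or $p=1$ and $\max_{K}\ep<\ep_{*}$. Then
there exist $N\geq n$ and $V\in X_{N}$ such that, for all sufficiently
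small $\eta>0$ and all $\theta\in K$, the solution with data
$\Phi_{\theta}+\eta V$ is slow.
\end{enumerate}
\end{prop}

\prf Let $\ell$ be a large integer, to be chosen later. Since $A$ is
unbounded, there are disjoint compact intervals $I_{1},\ldots,I_{\ell}$
in some $(n,N]$ whose spectral subspaces are nontrivial. Pick a unit
vector $e_{j}$ in the $j$-th subspace, and a point $\lambda_{j}$ in the
support of the spectral measure of $e_{j}$.

Given $\zeta=(\zeta_{1},\ldots,\zeta_{\ell})\in(S^{1})^{\ell}$, with
$\zeta_{j}=(\zeta_{j}^{0},\zeta_{j}^{1})$, we set
\[
V_{\zeta}:=\sum_{j=1}^{\ell}(\zeta_{j}^{0}e_{j},\zeta_{j}^{1}e_{j}).
\]
The component in $I_{j}$ of the solution with data
$\Phi_{\theta}+\eta V_{\zeta}$ is $\eta\,\psi(t,A)e_{j}$. Here
$\psi(\cdot,\lambda)$ solves the scalar problem
\begin{equation}
\psi''+b\psi'+\frac{\lambda}{\ep}r^{2\gamma}\psi=0,\qquad
(\psi(0),\psi'(0))=\zeta_{j},
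\label{test}
\end{equation}
and $r$ is computed along the perturbed solution. We write
$\psi_{j}^{\theta,\zeta}$ for the solution of (\ref{test}) with
$\lambda=\lambda_{j}$ and with $r$ computed along the unperturbed
solution $u_{\theta}$.

\step{The bad directions}

For statement (1), let $Z_{1}$ be the set of those $\zeta$ for which
there is $(\theta,t)\in K\times[0,T]$ such that
$\psi_{j}^{\theta,\zeta}(t)=0$ for every $j$.

For statement (2), take $s_{1}$ from Lemma~\ref{lemma:fast}, applied to
the compact set of all pairs $(\ep(\theta),\Phi_{\theta}+\eta V_{\zeta})$
with $\theta\in K$, $\eta\in[0,1]$ and $\zeta\in(S^{1})^{\ell}$. Let
$Z_{2}$ be the set of those $\zeta$ for which there is $\theta\in K$ such
that $u_{\theta}$ is fast and $\psi_{j}^{\theta,\zeta}$ is recessive for
every $j$.

We claim that statement $(i)$ holds with $V=V_{\zeta}$ whenever
$\zeta\notin Z_{i}$.

Suppose that (1) fails. Then there are $\eta_{q}\to 0$,
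$\theta_{q}\to\theta$ and $t_{q}\to t$ such that the $q$-th perturbed
solution vanishes at $t_{q}$. Since $\psi$ is continuous in $\lambda$,
the corresponding functions $\psi(\cdot,\lambda_{j})$ vanish at $t_{q}$.
Letting $q\to\infty$ we obtain $\zeta\in Z_{1}$.

Suppose that (2) fails. Then there are fast perturbed solutions with
$\eta_{q}\to 0$ and $\theta_{q}\to\theta$. Since slowness is an open
condition, $u_{\theta}$ is fast. By Lemma~\ref{lemma:fast}, the component
of each perturbed solution in any neighborhood of $\lambda_{j}$ in
$I_{j}$ is recessive. Shrinking the neighborhood, we see that
$\psi(\cdot,\lambda_{j})$ is recessive. The inequality $|w|\leq|v|$
passes to the limit as $q\to\infty$, so $\zeta\in Z_{2}$. This proves the
claim.

\step{Reduction to a H\"older estimate}

It remains to show that $Z_{1}$ and $Z_{2}$ have measure zero if $\ell$
is large. Let $\zeta$ and $\tilde\zeta$ belong to $Z_{1}$, with
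associated parameters $(\theta,t)$ and $(\tilde\theta,\tilde t)$, or to
$Z_{2}$, with associated parameters $\theta$ and $\tilde\theta$. Let
$\Delta$ be the distance between these parameters. We will prove that
\begin{equation}
|\det(\zeta_{j},\tilde\zeta_{j})|\leq C\Delta^{h}\qquad
\forall j\in\{1,\ldots,\ell\},
\label{holder}
\end{equation}
where $h>0$ does not depend on $\ell$, although $C$ may.

Given (\ref{holder}), cover the parameter set by $O(\rho^{-d-1})$ cubes
of side $\rho$. The directions associated with one cube lie within
distance $C\rho^{h}$ of $2^{\ell}$ points of $(S^{1})^{\ell}$. Hence
$Z_{i}$ has outer measure $O(\rho^{\ell h-d-1})$, which tends to zero
with $\rho$ if $\ell h>d+1$.

To prove (\ref{holder}) we may assume that $\Delta$ is small. We set
$h_{0}:=\min\{1,2\min_{K}\gamma\}$ and
\[
\psi:=\psi_{j}^{\theta,\zeta},\qquad
\tilde\psi:=\psi_{j}^{\tilde\theta,\tilde\zeta},\qquad
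\phi:=\psi_{j}^{\theta,\tilde\zeta}.
\]
The functions $\psi$ and $\phi$ solve the same equation, and their
Wronskian at time zero is $\det(\zeta_{j},\tilde\zeta_{j})$.

\step{Proof of (\ref{holder}) for $Z_{1}$}

In $[0,T]$ the solution $u_{\theta}$ is Lipschitz continuous in $\theta$.
So the coefficients of (\ref{test}) are H\"older continuous in $\theta$
with exponent $h_{0}$. Since $\tilde\psi(\tilde t)=0$, it follows that
$|\phi(t)|\leq C\Delta^{h_{0}}$. Since $\psi(t)=0$, the Wronskian at time
$t$ is $O(\Delta^{h_{0}})$. Liouville's formula gives (\ref{holder}) with
$h=h_{0}$.

\step{Proof of (\ref{holder}) for $Z_{2}$}

In this step $\Lambda$ denotes constants that depend only on $p$,
$\gamma$ and the range of $\ep$. We use the time $s$ and the unknowns
$Y:=(1+t)^{p/\gamma}y$ and $W:=(1+t)^{p/\gamma}\dot y$. Then
$\mu=|Y|^{2\gamma}$, and
\[
\dot Y=\frac{p}{\gamma}(1+t)^{p-1}Y+W,\qquad
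\dot W=\Bigl(\frac{p}{\gamma}(1+t)^{p-1}-a\Bigr)W
-\frac{1}{\ep}|Y|^{2\gamma}AY.
\]
For $s\geq s_{1}$ both fast solutions stay in the ball
$N|Y|^{2\gamma}\leq 1$ of $H_{N}$. On this ball the map
$Y\mapsto|Y|^{2\gamma}AY$ has Lipschitz constant at most $2\gamma+1$. By
Gronwall's lemma,
\[
|Y_{\theta}(s)-Y_{\tilde\theta}(s)|\leq Ce^{\Lambda s}\Delta,
\qquad\mbox{hence}\qquad
|\mu_{\theta}(s)-\mu_{\tilde\theta}(s)|\leq Ce^{\Lambda s}\Delta^{h_{0}}.
\]
In the time $s$, equation (\ref{test}) reads
$\ddot\psi+a\dot\psi+\lambda_{j}\mu\psi/\ep=0$. For $s\geq s_{1}$ its
coefficients are bounded by $\Lambda$. Another application of Gronwall's
lemma gives
\[
|\phi-\tilde\psi|+|\dot\phi-\dot{\tilde\psi}|\leq
Ce^{\Lambda s}\Delta^{h_{0}}.
\]

Let $a_{\infty}$ and $\tilde a_{\infty}$ correspond to $\theta$ and
$\tilde\theta$. For small $\Delta$ we have
$\tilde a_{\infty}\geq 2a_{\infty}/3$. Both $\psi$ and $\tilde\psi$ are
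recessive, and $a\leq a_{\infty}$. So Liouville's formula and
Lemma~\ref{lemma:lin} yield, for every $s\geq s_{1}$,
\begin{align*}
|\det(\zeta_{j},\tilde\zeta_{j})|
&\leq e^{a_{\infty}s}\,|\psi\dot\phi-\dot\psi\phi|\\
&\leq Ce^{a_{\infty}s/4}
\left(e^{-a_{\infty}s/2}+e^{\Lambda s}\Delta^{h_{0}}\right)
\leq C\left(e^{-a_{\infty}s/4}+e^{\Lambda s}\Delta^{h_{0}}\right),
\end{align*}
with a larger $\Lambda$ in the last term. Choosing
$s=h_{0}(2\Lambda)^{-1}\log(1/\Delta)$ we obtain (\ref{holder}), with an
exponent that does not depend on $\ell$.
\qed

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Let $\cG$ be the interior of the set of data whose solution is parabolic
for every $\ep\in(0,E]$. It is enough to prove the approximation
property, since density is the case where $K$ is a point.

Let $\theta\mapsto\Phi_{\theta}$ be a continuous map from $K$ to $X$.
Using a spectral truncation and a Lipschitz partition of unity, we may
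assume that it is Lipschitz continuous with values in some $X_{n}$. By
Proposition~\ref{prop:trans}(1) with $T=0$, we may also assume that
$A^{1/2}u_{0}\neq 0$ for all these data.

\step{Small values of $\ep$}

Fix $\rho>0$ so small that $\au{u_{0}}$ is bounded away from zero in the
$\rho$-neighborhood of the compact set $\{\Phi_{\theta}:\theta\in K\}$.
For data in this neighborhood we have $x(0)=O(1)$ and
$\omega(0)=O(1/\ep)$, uniformly as $\ep\to 0$. Hence there is
$\ep_{0}\in(0,E)$ such that, for $\ep\leq\ep_{0}$, condition
(\ref{trapped}) holds with $t_{0}=0$ and $M=[(2\gamma+4)\ep]^{-1}$. By
Proposition~\ref{prop:trap} all these solutions are parabolic. The two
perturbations made below can be taken arbitrarily small, and we take
each of them smaller than $\rho/3$.

\step{The remaining values of $\ep$}

We regard $(\theta,\ep)\in K\times[\ep_{0},E]$ as the parameter. By
Proposition~\ref{prop:trans}(2), after adding a small band-limited vector
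to all the data, all the solutions are slow. By compactness there is $T$
such that each of them satisfies the defining condition of slowness at
some time in $[0,T]$.

Now we apply Proposition~\ref{prop:trans}(1) with this $T$. By
continuous dependence and compactness, if $\eta$ is small the new
solutions still satisfy the condition of slowness at some time in
$[0,T]$. They are regular in $[0,T]$ by construction, and in
$[T,+\infty)$ by slowness.

By Proposition~\ref{prop:stab} and the compactness of $[\ep_{0},E]$, each
of the resulting data has a neighborhood in $X$ whose solutions are
parabolic for every $\ep\in[\ep_{0},E]$. Combining this with the previous
step, we conclude that the perturbed map takes values in $\cG$.
\qed

\subsection{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}

We use the variables of (\ref{eq:U}). Now $\beta<0$, and
(\ref{hp:sharp}) means that $\cE(0)>0$. By (\ref{EF}) the function $\cE$
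is nondecreasing, and $\dot\cF$ is bounded below by a positive constant.
Hence $\cF\to+\infty$.

By coerciveness, both $|U|^{2}$ and $|U||\dot U|$ are $O(1+\cK^{\chi})$,
where $\chi:=\frac12+\frac{1}{2(\gamma+1)}<1$. Therefore each of the
three functions
\[
\cE,\qquad\cF,\qquad
(1+t)^{2+2/\gamma}\cH=\Bigl|\dot U-\frac{U}{\gamma}\Bigr|^{2}
+\frac{R^{2\gamma+2}}{\ep(\gamma+1)}
\]
differs from $\cK$ by $O(1+\cK^{\chi})$. It follows that
$\cK\to+\infty$ and that
\[
\dot\cF=\sigma\cF+O(\cF^{\chi}),\qquad
\sigma:=\frac{2|\beta|(\gamma+1)}{\gamma+2}.
\]
So $\cF$ grows exponentially, $\dot\cF/\cF-\sigma$ is integrable, and
$e^{-\sigma s}\cF$ has a finite positive limit. This proves the formula
for the energy, because
\[
2+\frac{2}{\gamma}-\sigma=\frac{2(\gamma+1)}{(\gamma+2)\ep}.
\]

If $u$ were parabolic, then $|U|$, $R$ and $|AU|$ would be bounded by
Remark~\ref{rmk:coercive}. By (\ref{eq:U}) the derivative of
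$\dot U+\beta U$ would be bounded, so that $\cK=O(s^{2})$. This
contradicts the exponential growth of $\cK$.
\qed

\subsection{Proofs of Theorems~\ref{thm:residual}
and~\ref{thm:ndg}}\label{sec:last}

\step{Proof of Theorem~\ref{thm:residual}}

For $j\geq 1$, let $K_{j}$ be the set of parameters with
$\ep,\gamma\in[1/j,j]$ and $\delta,p\in[0,j]$. Let $\cG_{j}$ be the
interior of the set of data for which (\ref{eq-delta}) has a regular
solution in $[0,j]$ for all parameters in $K_{j}$.

By Proposition~\ref{prop:trans}(1), every band-limited datum is a limit
of band-limited data with this last property. These lie in $\cG_{j}$, by
Lemma~\ref{lemma:cont} and the compactness of $K_{j}$. Thus $\cG_{j}$ is
open and dense, and by Baire's theorem $\mathcal{R}:=\bigcap_{j}\cG_{j}$
is the required set.
\qed

\step{Proof of Theorem~\ref{thm:ndg}}

We replace $r^{2\gamma}$ by $m(r^{2})$ throughout, and we set
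$\Psi:=\ep^{-1}\int_{0}^{r^{2}}m$. The local theory and
Lemma~\ref{lemma:cont} now hold without the condition $r>0$. We show that
every band-limited datum has a neighborhood of data with global
solutions.

For data in a bounded set $r$ is bounded, hence so are $m(r^{2})$,
$1/m(r^{2})$ and $m'(r^{2})$. The computation leading to (\ref{N}) gives
\[
\cN'=-2\alpha|u'|^{2}
-2\alpha\Bigl(\frac{r^{2}m(r^{2})}{\ep}-2\alpha'\Psi\Bigr).
\]
Since $\alpha'\to 0$, there is $t_{*}$ such that $\cN'\leq-c\alpha\cH$
for $t\geq t_{*}$. Furthermore $F:=|y'|^{2}/m(r^{2})+|L^{1/2}y|^{2}$
satisfies
\[
F'=-\Bigl(2b+\frac{m'(r^{2})(r^{2})'}{m(r^{2})}\Bigr)
\frac{|y'|^{2}}{m(r^{2})},\qquad
|(r^{2})'|\leq 2|Au||u'|\leq Cb\sqrt{F\cN}.
\]
So if $F\cN$ is below a fixed small constant at some time
$t_{0}\geq t_{*}$, then $F$ and $\cN$ are nonincreasing afterwards, and
the solution is global.

For a band-limited solution we have $\cN\leq C\alpha^{2}\cH$, hence
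$\cN'\leq-c\cN/\alpha$. Thus $\cN\to 0$, and also $F\to 0$. The smallness
condition therefore holds at some $t_{0}$, and by Lemma~\ref{lemma:cont}
it holds at the same time for all nearby data.
\qed

\begin{thebibliography}{99}

\bibitem{ag}{\sc A.\ Arosio, S.\ Garavaldi}; On the mildly degenerate
Kirchhoff string. \emph{Math.\ Methods Appl.\ Sci.}\ \textbf{14} (1991),
177--195.

\bibitem{ac}{\sc H.\ Attouch, A.\ Cabot}; Asymptotic stabilization of
inertial gradient dynamics with time-dependent viscosity. \emph{J.\
Differential Equations} \textbf{263} (2017), 5412--5458.

\bibitem{adr}{\sc J.-F.\ Aujol, C.\ Dossal, A.\ Rondepierre}; Optimal
convergence rates for Nesterov acceleration. \emph{SIAM J.\ Optim.}\
\textbf{29} (2019), 3131--3153.

\bibitem{bernstein}{\sc S.\ Bernstein}; Sur une classe d'\'equations
fonctionnelles aux d\'eriv\'ees partielles. \emph{Izv.\ Akad.\ Nauk SSSR
Ser.\ Mat.}\ \textbf{4} (1940), 17--26.

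\bibitem{debrito}{\sc E.\ H.\ de Brito}; The damped elastic stretched
string equation generalized: existence, uniqueness, regularity and
stability. \emph{Applicable Anal.}\ \textbf{13} (1982), 219--233.

\bibitem{das}{\sc P.\ D'Ancona, S.\ Spagnolo}; Global solvability for the
degenerate Kirchhoff equation with real analytic data. \emph{Invent.\
Math.}\ \textbf{108} (1992), 247--262.

\bibitem{ghisi}{\sc M.\ Ghisi}; Hyperbolic-parabolic singular
perturbation for mildly degenerate Kirchhoff equations with weak
dissipation. {\tt arXiv:1011.5967}.

\bibitem{gg-diss}{\sc M.\ Ghisi, M.\ Gobbino}; Global existence and
asymptotic behavior for a mildly degenerate dissipative hyperbolic
equation of Kirchhoff type. \emph{Asymptot.\ Anal.}\ \textbf{40} (2004),
25--36.

\bibitem{gg-gap}{\sc M.\ Ghisi, M.\ Gobbino}; Spectral gap global
solutions for degenerate Kirchhoff equations. {\tt arXiv:0807.4381}.

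\bibitem{gg-wd}{\sc M.\ Ghisi, M.\ Gobbino}; Mildly degenerate Kirchhoff
equations with weak dissipation: global existence and time decay.
{\tt arXiv:0903.2713}.

\bibitem{gg-survey}{\sc M.\ Ghisi, M.\ Gobbino}; Hyperbolic-parabolic
singular perturbation for Kirchhoff equations with weak dissipation.
{\tt arXiv:0912.3694}.

\bibitem{gg-ag}{\sc M.\ Ghisi, M.\ Gobbino}; Almost global existence for
Kirchhoff equations around global solutions. {\tt arXiv:2302.09873}.

\bibitem{gg-blowup}{\sc M.\ Ghisi, M.\ Gobbino}; Billiards, refraction,
and blow-up for Kirchhoff equations. {\tt arXiv:2609.14502}.

\bibitem{ggh}{\sc M.\ Ghisi, M.\ Gobbino, A.\ Haraux}; Finding the exact
decay rate of all solutions to some second order evolution equations
with dissipation. {\tt arXiv:1411.6761}.

\bibitem{gh}{\sc J.\ M.\ Greenberg, S.\ C.\ Hu}; The initial-value
problem for a stretched string. \emph{Quart.\ Appl.\ Math.}\ \textbf{38}
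(1980), 289--311.

\bibitem{haraux}{\sc A.\ Haraux}; Slow and fast decay of solutions to
some second order evolution equations. \emph{J.\ Anal.\ Math.}\
\textbf{95} (2005), 297--321.

\bibitem{lx}{\sc J.-R.\ Luo, T.-J.\ Xiao}; Dominance of slow solutions
for second order abstract evolution equations with time-varying damping.
{\tt arXiv:2606.29701}.

\bibitem{manfrin}{\sc R.\ Manfrin}; On the global solvability of
Kirchhoff equation for non-analytic initial data. \emph{J.\ Differential
Equations} \textbf{211} (2005), 38--60.

\bibitem{nishihara}{\sc K.\ Nishihara}; On a global solution of some
quasilinear hyperbolic equation. \emph{Tokyo J.\ Math.}\ \textbf{7}
(1984), 437--459.

\bibitem{ny}{\sc K.\ Nishihara, Y.\ Yamada}; On global solutions of some
degenerate quasilinear hyperbolic equations with dissipative terms.
\emph{Funkcial.\ Ekvac.}\ \textbf{33} (1990), 151--159.

\bibitem{ono}{\sc K.\ Ono}; Global solvability for degenerate Kirchhoff
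equations with weak dissipation. \emph{Math.\ Japon.}\ \textbf{50}
(1999), 409--413.

\bibitem{yamada}{\sc Y.\ Yamada}; On some quasilinear wave equations with
dissipative terms. \emph{Nagoya Math.\ J.}\ \textbf{87} (1982), 17--39.

\end{thebibliography}
\end{document}
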